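\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathcal{X}_p(\Omega)}
\newcommand{\A}{\mathcal{A}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Multiplicity for nonlinear superposition operators]{A short proof of a multiplicity theorem\\ for nonlinear superposition operators\\ of mixed fractional order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the multiplicity theorem of Dipierro, Perera, Sportelli and Valdinoci for critical problems driven by a superposition of $(s,p)$-fractional Laplacians against a signed measure.

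The solutions come from the ordinary Lusternik--Schnirelmann minimax on the unit sphere of the critical Lebesgue norm, and compactness comes from testing with one truncation. No linking, pseudo-index, Br\'ezis--Lieb lemma or pointwise convergence of gradients is involved.

The proof also shows that the negative part of the measure can have any size, if the eigenvalues are those of the signed operator, and that the eigenvalues can be defined through the genus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Superposition operators and multiplicity of solutions}

The purpose of this note is to prove the main result of~\cite{DPSV} by a direct argument. We start by recalling its setting.

Let~$\Omega\subset\R^N$ be nonempty, open and bounded, and let~$p\in(1,+\infty)$. We write~$\|\cdot\|_r$ for the norm of~$L^r(\R^N)$, and set~$[u]_0:=\|u\|_p$, $[u]_1:=\|\nabla u\|_p$ and
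\[
[u]_s^p:=c_{N,s,p}\iint_{\R^{2N}}\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\,dx\,dy\qquad\text{for }s\in(0,1).
\]
The constant~$c_{N,s,p}$ is the one in~\cite{DPSV}. All that matters here is that~$c_{N,s,p}/(s(1-s))$ is continuous in~$s$ and lies between two positive numbers depending on~$N$ and~$p$. The operator~$(-\Delta)^s_p$ is the derivative of~$[\,\cdot\,]_s^p/p$.

Let~$\mu^+$ and~$\mu^-$ be finite nonnegative Borel measures on~$[0,1]$ and let~$\mu:=\mu^+-\mu^-$. We fix~$s_\sharp\in(0,1]$, with~$s_\sharp p<N$, such that
\begin{equation}\label{H}
\mu^+([s_\sharp,1])>0\qquad\text{and}\qquad\mu^-([s_\sharp,1])=0.
\end{equation}
In~\cite{DPSV} it is assumed in addition that~$p<N$ and that, for some~$\overline s\in(0,s_\sharp]$ and~$\gamma\ge0$,
\begin{equation}\label{Hgamma}
\mu^-([\overline s,1])=0\qquad\text{and}\qquad\mu^-([0,\overline s])\le\gamma\,\mu^+([\overline s,1]).
\end{equation}
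The problem under study is
\begin{equation}\label{P}
\left\{\begin{aligned}
\int_{[0,1]}(-\Delta)^s_pu\,d\mu(s)&=\lambda|u|^{p-2}u+|u|^{q-2}u&&\text{in }\Omega,\\
u&=0&&\text{in }\R^N\setminus\Omega,
\end{aligned}\right.
\qquad\text{where }\ q:=\frac{Np}{N-s_\sharp p}.
\end{equation}
To give it a meaning, we put
\[
\|u\|^p:=\int_{[0,1]}[u]_s^p\,d\mu^+(s),\qquad \NN(u):=\int_{[0,1]}[u]_s^p\,d\mu^-(s),\qquad \A(u):=\|u\|^p-\NN(u),
\]
and we let~$\X$ be the space of measurable functions that vanish outside~$\Omega$ and have~$\|u\|<+\infty$. As in~\cite{DPSV}, a solution of~\eqref{P} is a critical point in~$\X$ of the functional~$\frac1p\A(u)-\frac\lambda p\|u\|_p^p-\frac1q\|u\|_q^q$.

We also set
\begin{equation}\label{MS}
M:=\{u\in\X:\|u\|_q=1\}\qquad\text{and}\qquad S:=\inf_{u\in M}\|u\|^p.
\end{equation}
The Sobolev constant~$\mathcal S(p)$ of~\cite{DPSV} is the infimum of~$\|u\|^p$ over all measurable functions with~$\|u\|_q=1$, whether or not they vanish outside~$\Omega$. In particular,~$\mathcal S(p)\le S$.

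Let~$i$ be the $\mathbb Z_2$-cohomological index of~\cite{FR}, and let~$\F_k$ be the family of the sets~$Y\subset M$ with~$Y=-Y$ and~$i(Y)\ge k$. The minimax eigenvalues of the signed operator and of its positive part are, respectively,
\begin{equation}\label{eig}
\lambda_k:=\inf_{Y\in\F_k}\,\sup_{u\in Y}\frac{\A(u)}{\|u\|_p^p}\qquad\text{and}\qquad
\lambda_k^+:=\inf_{Y\in\F_k}\,\sup_{u\in Y}\frac{\|u\|^p}{\|u\|_p^p}.
\end{equation}
These formulas are usually written on the sphere~$\{\|u\|=1\}$, see~\cite[Theorem~4.6]{PAO}. This gives the same numbers, because radial projection is an odd homeomorphism which preserves both quotients. We will use nothing about the eigenvalues beyond their definition.

The introduction of~\cite{DPSV} refers to the eigenvalues of the signed operator, while the proof there works with those of its positive part. We therefore cover both readings.

\begin{theorem}[{\cite[Theorem~1.1]{DPSV}}]\label{T1}
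Assume~\eqref{H} and~\eqref{Hgamma}. Let~$(\Lambda_k)$ be either of the sequences~$(\lambda_k)$ and~$(\lambda_k^+)$, and suppose that, for some~$l,m\ge1$,
\begin{equation}\label{W1}
\Lambda_l-\frac{\mathcal S(p)}{|\Omega|^{s_\sharp p/N}}<\lambda<\Lambda_l=\dots=\Lambda_{l+m-1}.
\end{equation}

Then there is~$\gamma_0>0$, determined by~$N$, $\Omega$, $p$, $s_\sharp$, $\mu^+$, $\lambda$ and~$l$, such that~\eqref{P} has at least~$m$ distinct pairs~$\pm u$ of nontrivial solutions whenever~$\gamma\le\gamma_0$.
\end{theorem}

We will deduce this from the next statement, which has no smallness assumption.

\begin{theorem}\label{T2}
Assume~\eqref{H} and suppose that, for some~$l,m\ge1$,
\[
\lambda<\lambda_l\le\lambda_{l+m-1}<\lambda+\frac{S}{|\Omega|^{s_\sharp p/N}}.
\]

Then~\eqref{P} has at least~$m$ distinct pairs~$\pm u$ of nontrivial solutions.
\end{theorem}

Results of this kind go back to Cerami, Fortunato and Struwe~\cite{CFS} for the Laplacian; see also~\cite[Chapter~III]{St}. Perera, Squassina and Yang extended them to the $p$-Laplacian~\cite{PSY1} and to the fractional $p$-Laplacian~\cite{PSY2}, and the proof in~\cite{DPSV} follows their scheme. Later studies of the same operators, such as~\cite{AGKR1,AGKR2}, retain a smallness assumption on~$\gamma$. Our proof departs from that of~\cite{DPSV} in three places.
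\begin{itemize}
\item The proofs in~\cite{PSY1,PSY2,DPSV} use a pseudo-index and the piercing property of~$i$. They also need the index of the sublevel sets of the Rayleigh quotient, and compact subsets of these sets with the same index. Here all of this is replaced by two inequalities between minimax values on~$M$.

\item In~\cite{DPSV}, the Palais--Smale condition is obtained by treating the weak limit as a solution and splitting the energy with the Br\'ezis--Lieb lemma. When~$\mu^+(\{1\})>0$ and~$p\ne2$, this route also calls for the almost everywhere convergence of the gradients. We get strong convergence in~$L^q$ directly from one test function, in the same way for the local and the nonlocal terms.

\item In~\cite{DPSV}, the seminorms~$[u]_s$ are compared with constants that are uniform in the orders. An elementary comparison with a nonuniform constant is enough for us, since that constant can be integrated against~$\mu^+$.
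\end{itemize}

The tools themselves are classical. Working on the unit sphere of the critical norm is the device of Br\'ezis and Nirenberg~\cite{BN} for the lowest level. The truncation is Stampacchia's~\cite{Sta}, and its height is chosen by the diagonal argument familiar from the Kadec--Pe{\l}czy\'nski splitting~\cite{KP}. Truncations are also used in~\cite{BM,dVW}, where they yield the pointwise convergence of gradients. For~$p=2$, a fractional term of the wrong sign and of arbitrary size is added to the Laplacian in~\cite{MMV}.

\subsection{An abstract formulation}\label{abs}

The topological part of the proof does not depend on the form of the operator, so we isolate it. Let~$1<p<q<+\infty$ and let~$(W,\|\cdot\|)$ be a Banach space continuously embedded in~$L^q(\Omega)$. Let~$\A\in C^1(W,\R)$ and~$\lambda\in\R$. We define~$M$, $S$, $\F_k$ and~$\lambda_k$ as above, with~$W$ in place of~$\X$, so that~$S>0$. We also set
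\[
Q(u):=\A(u)-\lambda\|u\|_p^p.
\]

The set~$M$ is a closed symmetric $C^1$ hypersurface of~$W$, and its tangent space~$T_uM$ consists of the~$v\in W$ with~$\int_\Omega|u|^{q-2}uv\,dx=0$. We say that~$Q|_M$ satisfies~$(\mathrm{PS})_c$ if every sequence~$u_n\in M$ with~$Q(u_n)\to c$ and~$\|Q'(u_n)\|_{(T_{u_n}M)^*}\to0$ has a convergent subsequence. Our assumptions are the following:
\begin{itemize}
\item[$(H_1)$] $\A(tu)=|t|^p\A(u)$ for all~$t\in\R$ and~$u\in W$,
\item[$(H_2)$] there is~$K>0$ such that~$\|u\|^p\le2Q(u)+K\|u\|_p^p$ for all~$u\in W$,
\item[$(H_3)$] $Q|_M$ satisfies~$(\mathrm{PS})_c$ for every~$c<S$.
\end{itemize}

\begin{theorem}\label{T3}
Assume~$(H_1)$, $(H_2)$, $(H_3)$ and
\[
\lambda<\lambda_l\le\lambda_{l+m-1}<\lambda+\frac{S}{|\Omega|^{1-p/q}}.
\]

Then the equation~$\frac1pQ'(u)=|u|^{q-2}u$ in~$W^*$ has at least~$m$ distinct pairs~$\pm u$ of nontrivial solutions.
\end{theorem}

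This statement exploits the fact that the nonlinearity is a pure power, as it is in~\eqref{P}. It is not meant to replace the abstract theorem of~\cite{DPSV} for nonhomogeneous nonlinearities.
\medskip

Section~\ref{S2} contains the proof of Theorem~\ref{T3}. Sections~\ref{S3} and~\ref{S4} collect the required facts on~$\X$. In Section~\ref{S5} we check~$(H_3)$ and prove Theorems~\ref{T1} and~\ref{T2}. Two further consequences are recorded in Section~\ref{S6}.

\section{Proof of Theorem~\ref{T3}}\label{S2}

The only result that we take from critical point theory is the Lusternik--Schnirelmann theorem on a $C^1$ manifold, in the following form.

\begin{theorem}[{see~\cite[Proposition~3.52]{PAO}}]\label{LS}
Let~$M$ be a closed symmetric $C^1$ hypersurface of a Banach space, with~$0\notin M$, and let~$Q\in C^1(M,\R)$ be even. Set
\[
c_k:=\inf_{Y\in\F_k}\,\sup_{Y}Q.
\]
Suppose that~$c_l,\dots,c_{l+m-1}$ are finite and that~$Q$ satisfies the Palais--Smale condition at each of these levels.

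Then~$Q$ has at least~$m$ distinct pairs of critical points with values in~$\{c_l,\dots,c_{l+m-1}\}$.
\end{theorem}

We recall the standard argument, to make visible which properties of the index it uses. Suppose that~$c:=c_k=\dots=c_{k+j}$ is among these levels. The set~$K_c$ of critical points at level~$c$ is compact, so it has a closed symmetric neighborhood~$U$ with~$i(U)=i(K_c)$. The deformation lemma (see~\cite{Bo,CDM}) gives~$\eps>0$ and an odd continuous map~$\eta:M\to M$ which sends~$\{Q\le c+\eps\}\setminus\operatorname{int}U$ into~$\{Q\le c-\eps\}$. Take a closed~$Y\in\F_{k+j}$ on which~$Q\le c+\eps$. By subadditivity and monotonicity of the index,
\[
k+j\le i(Y)\le i\big(\eta(Y\setminus\operatorname{int}U)\big)+i(U)\le k-1+i(K_c).
\]
Thus~$K_c$ is nonempty, and it is infinite if~$j\ge1$.

\begin{proof}[Proof of Theorem~\ref{T3}]
Let~$R(u):=\A(u)/\|u\|_p^p$ and~$V:=|\Omega|^{1-p/q}$. For~$u\in M$, the definition of~$Q$ and the H\"older inequality give
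\begin{equation}\label{QR}
Q(u)=\big(R(u)-\lambda\big)\|u\|_p^p\qquad\text{and}\qquad0<\|u\|_p^p\le V.
\end{equation}
Pick~$a$ and~$b$ with~$\lambda<a<\lambda_l\le\lambda_{l+m-1}<b<\lambda+S/V$.

Some set in~$\F_{l+m-1}$ lies in~$\{R\le b\}$. By~\eqref{QR}, it follows that~$c_{l+m-1}\le(b-\lambda)V<S$.

On the other hand, every set in~$\F_l$ contains a point~$u$ with~$R(u)\ge a$. At such a point~$\|u\|_p^p\le Q(u)/(a-\lambda)$, and so, by~$(H_2)$,
\[
S\le\|u\|^p\le\Big(2+\frac{K}{a-\lambda}\Big)Q(u).
\]
Hence~$c_l>0$.

We have shown that~$0<c_l\le\dots\le c_{l+m-1}<S$. By~$(H_3)$ and Theorem~\ref{LS}, $Q|_M$ has~$m$ distinct pairs of critical points at positive levels.

It remains to rescale them. For~$u\in M$ and~$v\in W$, the vector
\[
P_uv:=v-\Big(\int_\Omega|u|^{q-2}uv\,dx\Big)u
\]
belongs to~$T_uM$. Since~$Q'(u)u=pQ(u)$ by~$(H_1)$, we have
\begin{equation}\label{mult}
Q'(u)P_uv=Q'(u)v-pQ(u)\int_\Omega|u|^{q-2}uv\,dx.
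\end{equation}
Thus a critical point~$u$ of~$Q|_M$ at level~$c>0$ satisfies~$\frac1pQ'(u)=c|u|^{q-2}u$, and then~$c^{1/(q-p)}u$ solves the desired equation. Distinct points of~$M$ lie on distinct rays, so they give distinct solutions.
\end{proof}

\section{Elementary Sobolev embeddings}\label{S3}

We now return to problem~\eqref{P} and assume~\eqref{H} from here on.

\begin{lemma}\label{comp}
There is~$C_\sharp=C_\sharp(N,\Omega,p,s_\sharp,\mu^+)>0$ such that
\[
[u]_s^p\le C_\sharp\|u\|^p\qquad\text{for all }s\in[0,s_\sharp]\text{ and }u\in\X.
\]
\end{lemma}

\begin{proof}
Let~$d:=1+\operatorname{diam}\Omega$ and
\[
\omega(h):=\|u(\cdot+h)-u\|_p,\qquad I_s:=\int_{B_d}\frac{\omega(h)^p}{|h|^{N+sp}}\,dh.
\]
If~$|h|\ge d$, then~$\omega(h)^p=2\|u\|_p^p$, since the two translates have disjoint supports. Therefore, for~$s\in(0,1)$,
\[
[u]_s^p=c_{N,s,p}\Big(I_s+\frac{2|\partial B_1|}{sp\,d^{sp}}\|u\|_p^p\Big).
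\]
With~$C$ denoting constants that depend only on~$N$, $\Omega$ and~$p$, this gives
\begin{equation}\label{two}
C^{-1}[u]_s^p\le(1-s)\big(sI_s+\|u\|_p^p\big)\le C[u]_s^p.
\end{equation}
The same holds for~$s=0$, the term~$sI_s$ being then omitted.

If~$0\le s\le t<1$, then~$sI_s\le d^p\,tI_t$, so~\eqref{two} yields~$(1-t)[u]_s^p\le C[u]_t^p$.

If~$[u]_1<+\infty$, then~$\omega(h)\le|h|\,[u]_1$. Integrating over~$B_d$ gives~$(1-s)I_s\le C[u]_1^p$, and taking~$|h|=d$ gives~$\|u\|_p^p\le C[u]_1^p$. By~\eqref{two}, $[u]_s^p\le C[u]_1^p$.

Hence, setting~$\kappa(t):=1-t$ for~$t<1$ and~$\kappa(1):=1$, we have
\[
\kappa(t)\,[u]_s^p\le C[u]_t^p\qquad\text{whenever }0\le s\le t\le1.
\]
We integrate this in~$t\in[s_\sharp,1]$ against~$\mu^+$. The claim follows, because~$\kappa>0$ and~$\mu^+([s_\sharp,1])>0$.
\end{proof}

Taking~$s=0$ and~$s=s_\sharp$, we see that~$\X$ embeds continuously into the space of functions in~$W^{s_\sharp,p}(\R^N)$ supported in a fixed ball. By the Sobolev and Rellich theorems (see~\cite[Theorems~6.5 and~7.1]{DPV} for~$s_\sharp<1$),
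\begin{equation}\label{emb}
\X\hookrightarrow L^q(\Omega)\ \text{ continuously}\qquad\text{and}\qquad\X\hookrightarrow L^p(\Omega)\ \text{ compactly}.
\end{equation}
Moreover, since~$\mu^-$ is concentrated on~$[0,s_\sharp)$,
\begin{equation}\label{Nb}
\NN(u)\le C_\sharp\,\mu^-([0,1])\,\|u\|^p.
\end{equation}
In fact, $\NN$ is a term of lower order, whatever the mass of~$\mu^-$:

\begin{lemma}\label{low}
If~$v_n$ is bounded in~$\X$ and~$\|v_n\|_p\to0$, then~$\NN(v_n)\to0$.

Furthermore, there is~$K_0>0$ such that~$\NN(u)\le\frac12\|u\|^p+K_0\|u\|_p^p$ for all~$u\in\X$.
\end{lemma}

\begin{proof}
Fix~$s\in(0,s_\sharp)$ and~$\delta\in(0,1)$, and split the integral defining~$[v_n]_s^p$ at~$|x-y|=\delta$. We obtain
\[
[v_n]_s^p\le C_s\Big(\delta^{(s_\sharp-s)p}[v_n]_{s_\sharp}^p+\delta^{-sp}\|v_n\|_p^p\Big),
\]
with~$C_s$ independent of~$n$ and~$\delta$. (When~$s_\sharp=1$, the first term comes from the bound~$\omega(h)\le|h|\,[v_n]_1$.) Sending~$n\to+\infty$ and then~$\delta\to0$ shows that~$[v_n]_s\to0$, and this is true for~$s=0$ as well. By Lemma~\ref{comp} and dominated convergence, $\NN(v_n)\to0$.

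If the second claim failed, we could find~$v_n$ with~$\|v_n\|=1$ and~$\NN(v_n)>\frac12+n\|v_n\|_p^p$. Then~$\|v_n\|_p\to0$ by~\eqref{Nb}, and the first claim would be violated.
\end{proof}

\section{Functional setting for the proof of Theorem~\ref{T2}}\label{S4}

It is convenient to write all the seminorms as a single Lebesgue norm. Let~$Z$ be the disjoint union of the three pieces below, on which we define the measures~$\nu^\pm$ and the function~$Du$:
\[
\begin{array}{c|c|c}
\text{piece of }Z&d\nu^\pm&Du\\ \hline
\R^N&\mu^\pm(\{0\})\,dx&u(x)\\[2pt]
\R^{2N}\times(0,1)&c_{N,s,p}\,|x-y|^{-N-sp}\,dx\,dy\,d\mu^\pm(s)&u(x)-u(y)\\[2pt]
\R^N&\mu^\pm(\{1\})\,dx&\nabla u(x)
\end{array}
\]
The last piece is discarded if~$\mu^+(\{1\})=0$. We regard~$\R$ as a line in~$\R^N$. Then~$\|u\|^p=\int_Z|Du|^p\,d\nu^+$ and~$\NN(u)=\int_Z|Du|^p\,d\nu^-$.

\begin{lemma}\label{space}
$\X$ is a uniformly convex Banach space. The functionals~$\frac1p\|\cdot\|^p$ and~$\frac1p\NN$ are of class~$C^1$, with derivatives~$A^+$ and~$A^-$ given by
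\[
\langle A^\pm u,v\rangle=\int_Z|Du|^{p-2}Du\cdot Dv\,d\nu^\pm.
\]
\end{lemma}

\begin{proof}
The map~$D$ is a linear isometry into~$L^p(\nu^+;\R^N)$, which is uniformly convex~\cite{Day}. If~$u_n$ is a Cauchy sequence, then~$Du_n$ converges in this space. By~\eqref{emb}, $u_n$ also converges to some~$u$ in~$L^p(\R^N)$, and a.e.\ along a subsequence. The limit of~$Du_n$ is then~$Du$, by a.e.\ convergence on the first two pieces and by convergence of distributions on the third. So~$\X$ is complete.

By~\eqref{Nb}, $D$ is also bounded into~$L^p(\nu^-;\R^N)$. The remaining claim thus follows from the continuous differentiability of the $p$th power of an $L^p$ norm.
\end{proof}

For~$k>0$ and~$t\in\R$, let~$T_k(t):=\max\{-k,\min\{t,k\}\}$. The next inequality is the key to compactness.

\begin{lemma}\label{trunc}
If~$u\in\X$ and~$w:=u-T_k(u)$, then~$w\in\X$, $\|w\|\le\|u\|$ and
\[
\|w\|^p\le\langle A^+u,w\rangle.
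\]
\end{lemma}

\begin{proof}
The function~$t\mapsto t-T_k(t)$ is nondecreasing, $1$-Lipschitz and zero at the origin. Also, $\nabla w=\chi_{\{|u|>k\}}\nabla u$ if the third piece of~$Z$ is present. Consequently~$Dw=\theta\,Du$ for some~$\theta:Z\to[0,1]$. Hence~$|Dw|\le|Du|$ and
\[
|Dw|^p=\theta^p|Du|^p\le\theta|Du|^p=|Du|^{p-2}Du\cdot Dw,
\]
and it suffices to integrate against~$\nu^+$.
\end{proof}

\section{Proofs of Theorems~\ref{T1} and~\ref{T2}}\label{S5}

By~\eqref{emb} and Lemma~\ref{space}, we are in the setting of Section~\ref{abs} with~$W:=\X$. Condition~$(H_1)$ is clear, and Lemma~\ref{low} gives~$(H_2)$ with~$K:=2K_0+2|\lambda|$. Only~$(H_3)$ is left.

\begin{proposition}\label{PS}
$Q|_M$ satisfies~$(\mathrm{PS})_c$ for every~$c<S$.
\end{proposition}

\begin{proof}
Let~$u_n\in M$ be a Palais--Smale sequence at level~$c$. It is bounded, by~$(H_2)$ and~\eqref{QR}. Along a subsequence, $u_n\to u$ weakly in~$\X$, strongly in~$L^p(\Omega)$ and a.e.

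We first observe that, for every bounded sequence~$v_n$ in~$\X$ with~$\|v_n\|_p\to0$,
\begin{equation}\label{test}
\langle A^+u_n,v_n\rangle=c\int_\Omega|u_n|^{q-2}u_nv_n\,dx+o(1).
\end{equation}
Indeed, $P_{u_n}v_n$ is a bounded sequence of tangent vectors, so~$Q'(u_n)P_{u_n}v_n\to0$. By~\eqref{mult}, $\frac1pQ'(u_n)v_n$ equals the right-hand side of~\eqref{test}. In addition, by the H\"older inequality and Lemma~\ref{low},
\[
\Big|\frac1pQ'(u_n)v_n-\langle A^+u_n,v_n\rangle\Big|\le\NN(u_n)^{\frac{p-1}p}\NN(v_n)^{\frac1p}+|\lambda|\,\|u_n\|_p^{p-1}\|v_n\|_p\to0.
\]

Next we show that~$u_n\to u$ in~$L^q(\Omega)$. For each fixed~$k$, we have~$T_k(u_n)\to T_k(u)$ in~$L^q(\Omega)$ by bounded convergence. Passing to a further subsequence and relabeling, we may thus assume that~$\|T_n(u_n)-T_n(u)\|_q\le1/n$. Since~$T_n(u)\to u$ in~$L^q(\Omega)$, it follows that
\[
z_n:=T_n(u_n)\to u\qquad\text{in }L^q(\Omega).
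\]
Let~$w_n:=u_n-z_n$. This sequence is bounded in~$\X$ by Lemma~\ref{trunc}, and it satisfies~$\|w_n\|_p\to0$ and~$\|w_n\|_q\le\|u_n\|_q=1$. Moreover, $w_n$ has the sign of~$u_n$ and vanishes outside the set~$E_n:=\{|u_n|>n\}$.

Since~$|E_n|\le n^{-q}\to0$ and~$z_n$ converges in~$L^q(\Omega)$, we have~$\|z_n\|_{L^q(E_n)}\to0$. Therefore
\begin{align*}
0\le\int_\Omega|u_n|^{q-2}u_nw_n\,dx&\le\big(\|w_n\|_q+\|z_n\|_{L^q(E_n)}\big)^{q-1}\|w_n\|_q\\
&=\|w_n\|_q^q+o(1)\le\|w_n\|_q^p+o(1).
\end{align*}
Combining this with the definition of~$S$, Lemma~\ref{trunc} and~\eqref{test} for~$v_n:=w_n$, we get
\[
S\|w_n\|_q^p\le\|w_n\|^p\le\langle A^+u_n,w_n\rangle\le\max\{c,0\}\,\|w_n\|_q^p+o(1).
\]
As~$\max\{c,0\}<S$, this forces~$\|w_n\|_q\to0$. Hence~$u_n=z_n+w_n\to u$ in~$L^q(\Omega)$.

Finally, \eqref{test} for~$v_n:=u_n-u$ now gives~$\langle A^+u_n,u_n-u\rangle\to0$. By convexity,
\[
\|u_n\|^p\le\|u\|^p+p\langle A^+u_n,u_n-u\rangle=\|u\|^p+o(1).
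\]
Together with the weak convergence and the uniform convexity of~$\X$, this implies that~$u_n\to u$ in~$\X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Conditions~$(H_1)$, $(H_2)$ and~$(H_3)$ hold, and~$1-p/q=s_\sharp p/N$. So Theorem~\ref{T3} applies, and its equation is precisely the weak form of~\eqref{P}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let~$V:=|\Omega|^{s_\sharp p/N}$. If~$\Lambda_k=\lambda_k$, the claim follows for every~$\gamma$ from Theorem~\ref{T2}, since~$\mathcal S(p)\le S$.

Suppose now that~$\Lambda_k=\lambda_k^+$. By~\eqref{QR} we have~$\lambda_l^+\ge S/V$, so~\eqref{W1} implies that~$0<\lambda<\lambda_l^+$. We set
\[
C_1:=C_\sharp\,\mu^+([0,1])\qquad\text{and}\qquad\gamma_0:=\frac1{2C_1}\Big(1-\frac{\lambda}{\lambda_l^+}\Big).
\]
By~\eqref{Hgamma} and~\eqref{Nb}, $0\le\NN(u)\le C_1\gamma\|u\|^p$. For~$\gamma\le\gamma_0$, formula~\eqref{eig} then gives~$(1-C_1\gamma_0)\lambda_k^+\le\lambda_k\le\lambda_k^+$ for all~$k$. As a result,
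\[
\lambda<\frac{\lambda+\lambda_l^+}2=(1-C_1\gamma_0)\lambda_l^+\le\lambda_l\le\lambda_{l+m-1}\le\lambda_{l+m-1}^+<\lambda+\frac SV,
\]
and we conclude by Theorem~\ref{T2}.
\end{proof}

\section{Applications}\label{S6}

The special cases listed in~\cite[Section~6]{DPSV} are derived there from Theorem~\ref{T1}. We add two consequences of the present argument. The first concerns a term with the wrong sign, whose coefficient is required to be small in~\cite{DPSV}.

\begin{corollary}
Let~$p\in(1,N)$, $s\in[0,1)$ and~$\alpha>0$. Let~$p^*:=Np/(N-p)$, let~$S_p$ be the classical Sobolev constant, and let~$\lambda_k$ be given by~\eqref{eig} for~$\mu:=\delta_1-\alpha\delta_s$. Suppose that
\[
\lambda<\lambda_l\le\lambda_{l+m-1}<\lambda+\frac{S_p}{|\Omega|^{p/N}}.
\]

Then the problem
\[
-\Delta_pu-\alpha(-\Delta)_p^su=\lambda|u|^{p-2}u+|u|^{p^*-2}u\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^N\setminus\Omega
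\]
has at least~$m$ distinct pairs of nontrivial solutions.
\end{corollary}

\begin{proof}
Use Theorem~\ref{T2} with~$s_\sharp:=1$, noting that~$S\ge S_p$.
\end{proof}

A footnote in~\cite[Section~1.2]{DPSV} leaves open whether the eigenvalues in the abstract theorem there may be defined through the genus, which lacks the piercing property. For problem~\eqref{P}, they may.

\begin{corollary}
Theorems~\ref{T1} and~\ref{T2} remain true if, in~\eqref{eig}, $\F_k$ is the family of the compact symmetric subsets of~$M$ with Krasnosel'skii genus at least~$k$.
\end{corollary}

\begin{proof}
The families~$\F_k$ enter the proofs only through the inclusions~$\F_{k+1}\subset\F_k$ and through Theorem~\ref{LS}. Both hold for the new families. Indeed, the argument recalled after Theorem~\ref{LS} applies unchanged to the genus, with~$Y$ compact; see also~\cite[Corollary~4.1]{Sz} and its proof.
\end{proof}

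\end{document}
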